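# Which endomorphisms of the ring of differential operators preserve holonomicity in characteristic p?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the ring of differential operators on $R=k[x_1,\dots,x_n]$, where $k$ has characteristic $p>0$. W. Zhang proved that a Keller map of $R$ has a unique extension to $D$, and that this extension preserves holonomicity. We treat all endomorphisms $\Phi$ of $D$, whether or not they preserve $R$. Each comes from a stratified vector bundle on a scheme étale over affine space. We deduce that $\Phi$ preserves holonomicity if and only if the single module ${}^\Phi R$ is holonomic. This always holds when the centralizer of $\Phi(R)$ is commutative, and no weaker condition on $\Phi|_R$ suffices. We also determine which polynomial maps extend to $D$, prove converses to both of Zhang's theorems, and improve his multiplicity bound.

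## 1. Introduction

Unless stated otherwise, $k$ is an arbitrary field of characteristic $p>0$. Let $n\ge1$, $R=k[x_1,\dots,x_n]$, and
$$D=D(R)=\bigoplus_{\alpha\in\mathbb N^n}R\,\partial^{[\alpha]},\qquad \partial^{[\alpha]}(x^\beta)=\binom\beta\alpha x^{\beta-\alpha}.$$
Let $F_i$ be the span of the $x^\beta\partial^{[\alpha]}$ with $|\alpha|+|\beta|\le i$. A *filtration* of a left $D$-module $M$ is an exhaustive ascending chain of finite-dimensional subspaces $M_i$ with $F_iM_j\subseteq M_{i+j}$. Following Bavula [Ba2] and Lyubeznik [Ly], $M$ is *holonomic* if it has a filtration with $\dim M_i=O(i^n)$.

Endomorphisms are $k$-algebra endomorphisms. For an endomorphism $\Phi$ of $D$, let ${}^\Phi M$ denote $M$ with $\theta\in D$ acting as $\Phi(\theta)$. We say $\Phi$ *preserves holonomicity* if ${}^\Phi M$ is holonomic whenever $M$ is. It *extends* an endomorphism $\varphi$ of $R$ if $\Phi|_R=\varphi$. The map $\varphi$ is *Keller* if its Jacobian determinant lies in $k^\times$.

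### Previous results

In characteristic $0$, Bavula proved that every endomorphism of $D$ preserves holonomicity [Ba1, Theorem 1.3]. For the canonical extension of a Keller map of degree $d$, he bounded the length of ${}^\Phi R$ by $m^n$ [Ba4]. Here $m$ is governed by $d$ and by the degree of the inverse Jacobian matrix, which can reach $(n-1)(d-1)$.

In characteristic $p$, Bavula showed that an automorphism of $D$ is determined by its restriction to $R$, and he described the extensions of the Frobenius map [Ba3]. To my knowledge, the best results on preservation of holonomicity are those of Zhang [Zh]:

* A Keller map has a unique extension $\Phi$.
* If the map has degree $d$, then $\Phi(F_i)\subseteq F_{(2nd+1)i}$. Hence $\Phi$ preserves holonomicity.
* One extension of the Frobenius map of $\mathbb F_p[x]$ does not preserve holonomicity.

These results do not cover endomorphisms, or even automorphisms, that fail to preserve $R$. They also leave open what happens for a general non-Keller map.

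### New results

**Theorem A.** *Let $\Phi$ be any endomorphism of $D$. Let $Z$ be the centralizer of $\Phi(R)$ in $D$, and let $\mathcal E$ be the set of endomorphisms of $D$ that agree with $\Phi$ on $R$.*

1. *$\Phi$ preserves holonomicity if and only if ${}^\Phi R$ is holonomic.*
2. *If $Z$ is commutative, then for each $\Psi\in\mathcal E$ there is $c$ with $\Psi(F_i)\subseteq F_{ci}$ for all $i$. Hence every $\Psi\in\mathcal E$ preserves holonomicity.*
3. *If $Z$ is not commutative, then $\mathcal E$ is uncountable. Moreover, there are $\Psi\in\mathcal E$ and a finite-dimensional $V\subset R$ such that*
$$\dim\Psi(F_i)V\ \ge\ i^{2n}/\log i\quad\text{for infinitely many }i.$$
*In particular ${}^\Psi R$ is not holonomic.*

For a Keller map $Z=R$, so (2) contains Zhang's preservation theorem. For an automorphism $Z=\Phi(R)$. Thus **every automorphism of $D$ preserves holonomicity**, and holonomicity depends only on the abstract $k$-algebra $D$. Example 4.2 satisfies the hypothesis of (2) and is of neither kind. The exponent $2n$ in (3) is the largest possible, since $\dim F_i=O(i^{2n})$.

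For an injective endomorphism $\varphi$ of $R$, let $C_\varphi$ be the ring of elements of $R$ that are separable over the fraction field of $\varphi(R)$.

**Theorem B.** *Let $\varphi$ be an endomorphism of $R$.*

1. *$\varphi$ extends to $D$ if and only if $\varphi$ is injective, $C_\varphi$ is étale over $\varphi(R)$, and $R$ is free over $C_\varphi$. In that case some extension preserves holonomicity. A map with nonconstant Jacobian determinant never extends.*
2. *The following are equivalent:*
   * *$\varphi$ is Keller;*
   * *$\varphi$ has exactly one extension;*
   * *$\varphi$ has an extension, and all its extensions preserve holonomicity.*

In §3 we define a multiplicity $e(M)$. It bounds the length of $M$, and it equals the usual multiplicity whenever that exists.

**Theorem C.** *Let $\varphi$ be a Keller map, let $d=\max_j\deg\varphi(x_j)$, and let $\Phi$ be its extension. For every holonomic $M$,*
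$$\operatorname{length}({}^\Phi M)\le e({}^\Phi M)\le(2d-1)^n\,e(M).$$
*The same holds in characteristic $0$ for the canonical extension. For every power $d>1$ of $p$, there is a Keller map of degree $d$ with $\operatorname{length}({}^\Phi R)=d^n$.*

Zhang's estimate gives the factor $(2nd+1)^n$. Our base $2d-1$ is independent of $n$. Since $e(R)=1$, the last assertion shows that this base is optimal up to a factor of $2$.

Theorems A and B rest on a structure theorem for all endomorphisms of $D$ (Theorem 4.1). Theorem C rests on a bound for direct images under arbitrary polynomial maps (Proposition 3.4).

Several ideas are borrowed. Section 3 follows Bernstein's characteristic $0$ strategy [Be] of restricting to the diagonal and factoring a map through its graph. Lemma 5.1 uses the classical proof of Eisenstein's theorem on algebraic power series. The proof of Theorem A(2) is modelled on the fact that stratified line bundles are regular singular [Gi]. Section 6 develops the lacunary constructions of [KLZ] and Zhang's infinite product of conjugations.

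## 2. Standard facts

The letters $q,q',q_0,q_1$ denote powers of $p$. We write $\alpha<q$ if all $\alpha_j<q$, and $1_j$ for the $j$-th unit vector. For a commutative $k$-algebra $B$, put $B^{(q)}=k[B^q]$.

The ring $D$ is simple, so its endomorphisms are injective. It is the union of the subrings
$$D_q=\operatorname{End}_{R^{(q)}}(R)=\bigoplus_{\alpha<q}R\,\partial^{[\alpha]}.$$
It has an anti-automorphism $*$ with $x_j^*=x_j$ and $(\partial^{[\alpha]})^*=(-1)^{|\alpha|}\partial^{[\alpha]}$.

### Frobenius descent

This is due to Cartier and Katz; see [Gi, §1]. Put $t_j=x_j^q$ and $T=k[t_1,\dots,t_n]=R^{(q)}$. Let $U$ be the span of the $x^\gamma$ with $\gamma<q$. Then $R=U\otimes_kT$, and Lucas's theorem gives $D=\operatorname{End}_k(U)\otimes_kD(T)$. Under this identification $\partial^{[q\beta]}$ is $1\otimes\partial_t^{[\beta]}$.

Consequently, for every $D$-module $M$, the space
$$M'=\{m\in M:\partial^{[\alpha]}m=0\text{ for }0\ne\alpha<q\}$$
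is a $D(T)$-module, and multiplication is a natural isomorphism
$$R\otimes_TM'\xrightarrow{\ \sim\ }M.\tag{2.1}$$

### Stratifications

Let $A=k[y_1,\dots,y_n]$, and let $C$ be an étale $A$-algebra or a localization of one. The Taylor map $a(y)\mapsto a(y+\xi)$ extends uniquely to a ring homomorphism
$$\tau:C\to C[[\xi_1,\dots,\xi_n]],\qquad \tau(c)=\sum_\alpha\partial_y^{[\alpha]}(c)\,\xi^\alpha,$$
that is the identity modulo $\xi$. This makes $C$ a $D(A)$-module. For a Keller map $\varphi$, taking $y_j=\varphi(x_j)$ and $C=R$ gives the *canonical extension* $\partial^{[\alpha]}\mapsto\partial_y^{[\alpha]}$. This construction works in every characteristic.

A *stratification* on a $C$-module $E$ is a $D(A)$-module structure, extending the $A$-module structure, such that $\tau_E=\sum_\alpha\partial_y^{[\alpha]}\xi^\alpha$ satisfies the Leibniz rule
$$\tau_E\circ c=\tau(c)\circ\tau_E\qquad(c\in C).$$
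Equivalently, $E$ is a module over the ring of differential operators on $C$. The rule shows that $\partial_y^{[\alpha]}$ is $C^{(q)}$-linear when $\alpha<q$.

For $C$ étale over $A$ we use the following facts. For the first three see [BO, §2].

**(S1)** A tensor product over $C$ of stratified modules is stratified by $\tau(m\otimes m')=\tau(m)\otimes\tau(m')$.

**(S2)** Let $T=k[t_1,\dots,t_n]\to C$ be a $k$-algebra map and let $N$ be a $D(T)$-module. Then the inverse image $C\otimes_TN$ is stratified by
$$\tau(c\otimes m)=\sum_\beta\tau(c)\,(\tau(t)-t)^\beta\otimes\partial_t^{[\beta]}m.$$

**(S3)** A stratified module that is finitely generated over $C$ is projective over $C$.

**(S4)** Let $E$ be as in (S3), and let $E'$ be the common kernel of the $\partial_y^{[\alpha]}$ with $0\ne\alpha<q$. Then $E=C\otimes_{C^{(q)}}E'$, and $E'$ is finitely generated and projective over $C^{(q)}$.

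To see (S4), note that étaleness gives $C=\bigoplus_{\gamma<q}y^\gamma C^{(q)}$, while (2.1) gives $E=\bigoplus_{\gamma<q}y^\gamma E'$.

## 3. Multiplicities, tensor products and direct images

In this section $k$ has any characteristic.

In characteristic $p$ the usual multiplicity $\lim n!\dim(F_iV)/i^n$, for a generating subspace $V$, need not exist [KLZ]. We therefore use Abel summation. For a finite-dimensional subspace $V$ of a $D$-module $M$, put
$$H_V(z)=\sum_{i\ge0}\dim(F_iV)\,z^i\quad(0<z<1),\qquad e(M)=\sup_V\ \limsup_{z\to1^-}\,(1-z)^{n+1}H_V(z).$$
If $W\subseteq F_jV$, then $H_W\le z^{-j}H_V$. So any generating subspace attains the supremum, and $e(M)$ is the usual multiplicity when the latter exists.

**Lemma 3.1.** *We have $\operatorname{length}(M)\le e(M)$. The module $M$ is holonomic if and only if $e(M)<\infty$.*

*Proof.* We use Bernstein's inequality in the form [Ly, Corollary 3.3]: for a filtration of a nonzero module, there is $j$ with $\dim M_i\ge\binom{i-j+n}{n}$ for all $i\ge j$.

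Given submodules $M^0\subsetneq\dots\subsetneq M^l$, choose $v_s\in M^s\setminus M^{s-1}$ and let $V$ be their span. Let $\bar v_s$ be the class of $v_s$ modulo $M^{s-1}$. Then $\dim F_iV\ge\sum_s\dim F_i\bar v_s$. Hence $(1-z)^{n+1}H_V(z)\ge\sum_sz^{j_s}$ for some integers $j_s$, and $l\le e(M)$.

If $e(M)<\infty$, then $M$ has finite length, so it is generated by some finite-dimensional $V$. Taking $z=1-1/i$ in the inequality $\dim(F_iV)z^i\le(1-z)H_V(z)$ gives $\dim F_iV=O(i^n)$.

Conversely, suppose $M$ has a filtration with $\dim M_i\le ci^n$ for large $i$. For each $V$ there is $j$ with $F_iV\subseteq M_{i+j}$ for all $i$. Hence $e(M)\le n!\,c$. ∎

**Lemma 3.2.** *Let $P$ be a $D$-module. Let $\theta_\alpha=x^\alpha$ for all $\alpha$, or $\theta_\alpha=\partial^{[\alpha]}$ for all $\alpha$. Let $P_0\subseteq P_1\subseteq\cdots$ be finite-dimensional subspaces with $\theta_\alpha P_i\subseteq P_{i+\kappa|\alpha|}$, where $\kappa\ge1$ is an integer. Let $\bar P_i$ be the image of $P_i$ in $\bar P=P/\sum_{\alpha\ne0}\theta_\alpha P$. Then for $0<z<1$,*
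$$\sum_i\dim(\bar P_i)z^i\le(1-z^\kappa)^n\sum_i\dim(P_i)z^i.$$

*Proof.* Choose nested subspaces $B_i\subseteq P_i$ mapping isomorphically onto $\bar P_i$, and put $B=\bigcup B_i$. We claim that a finite relation $\sum\theta_\alpha b_\alpha=0$ with $b_\alpha\in B$ forces all $b_\alpha=0$.

Suppose not, and choose $\beta$ with $b_\beta\ne0$ and $|\beta|$ minimal. Apply $\partial^{[\beta]}$ to the relation in the first case, and $x^\beta$ in the second. We have
$$\partial^{[\beta]}x^\alpha=\sum_{\gamma\le\alpha,\beta}\binom\alpha\gamma x^{\alpha-\gamma}\partial^{[\beta-\gamma]},\qquad
x^\beta\partial^{[\alpha]}=\sum_{\gamma\le\alpha,\beta}(-1)^{|\gamma|}\binom\beta\gamma\partial^{[\alpha-\gamma]}x^{\beta-\gamma}.$$
In $\bar P$ only terms with $\gamma=\alpha\le\beta$ survive, and minimality then forces $\alpha=\beta$. So $b_\beta$ maps to $0$ in $\bar P$, a contradiction.

Thus $\sum_\alpha\dim\bar P_{i-\kappa|\alpha|}\le\dim P_i$, where terms of negative index are zero. Multiply by $z^i$ and sum. ∎

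**Proposition 3.3.** *If $M$ and $N$ are holonomic, then $e(M\otimes_RN)\le e(M)e(N)$. In particular $M\otimes_RN$ is holonomic.*

*Proof.* Make $P=M\otimes_kN$ a $D$-module by letting $x_j$ act as $x_j\otimes1-1\otimes x_j$ and $\partial^{[\alpha]}$ as $\partial^{[\alpha]}\otimes1$. With $\theta_\alpha=x^\alpha$, the vector space $\bar P$ is $M\otimes_RN$.

For finite-dimensional $V\subseteq M$ and $W\subseteq N$, put $P_i=\sum_{a+b=i}F_aV\otimes F_bW$. Then $\sum\dim(P_i)z^i=(1-z)H_V(z)H_W(z)$. Let $Y$ be the image of $V\otimes W$ in $M\otimes_RN$. For the tensor product structure (S1), we have $F_iY\subseteq\bar P_i$. Lemma 3.2 with $\kappa=1$ gives
$$H_Y\le(1-z)^{n+1}H_VH_W.$$
Every finite-dimensional subspace of $M\otimes_RN$ lies in such a $Y$. ∎

Now let $f=(f_1,\dots,f_m)\in R^m$, with all $\deg f_j\le d$, where $d\ge1$. We recall the underived direct image along $f:\mathbb A^n\to\mathbb A^m$.

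Let $D_y=D(k[y_1,\dots,y_m])$ and
$$\Delta=D_y\Big/\sum_jD_yy_j=\bigoplus_\beta k\,\partial_y^{[\beta]}\epsilon,$$
where $\epsilon$ is the class of $1$. Note that $y_j\partial_y^{[\beta]}\epsilon=-\partial_y^{[\beta-1_j]}\epsilon$, which is read as $0$ if $\beta_j=0$.

Twist the $D(k[x,y])$-module $P=M\otimes_k\Delta$ by conjugation with the substitution $y\mapsto y+f(x)$. In the twisted action, $x_j$ and $\partial_y^{[\beta]}$ are unchanged and $y_j$ acts as $y_j+f_j$. The operator $\partial_x^{[\gamma]}$ acts as $\nabla_\gamma$, where
$$\sum_\gamma\nabla_\gamma\,\xi^\gamma=\sum_{\alpha,\beta}\xi^\alpha\,\bigl(f(x)-f(x+\xi)\bigr)^\beta\,\partial_x^{[\alpha]}\otimes\partial_y^{[\beta]}.\tag{3.1}$$
The direct image is the $D_y$-module $f_+M=P/\sum_{\gamma\ne0}\nabla_\gamma P$.

**Proposition 3.4.** *We have $e(f_+M)\le(2d-1)^ne(M)$, where the left side is computed in $m$ variables. In particular $f_+$ preserves holonomicity.*

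*Proof.* For a finite-dimensional $V\subseteq M$, put
$$P_i=\bigoplus_{d|\beta|\le i} F_{i-d|\beta|}V\otimes\partial_y^{[\beta]}\epsilon,\qquad\text{so that}\qquad\sum_i\dim(P_i)z^i=\frac{H_V(z)}{(1-z^d)^m}.$$
The operator $y_j+f_j$ raises the index $i$ by at most $d$, and $\partial_y^{[\beta]}$ raises it by at most $d|\beta|$.

By (3.1), $\nabla_\gamma$ is a sum of terms $g(x)\partial_x^{[\alpha]}\otimes\partial_y^{[\beta]}$. With $s=|\gamma|-|\alpha|$, each has $|\beta|\le s$ and $\deg g\le d|\beta|-s$. Such a term raises the index by at most
$$2d|\beta|-s+|\alpha|\le(2d-1)|\gamma|.$$
So Lemma 3.2 applies to the $\nabla_\gamma$ with $\kappa=2d-1$.

Any finite-dimensional $W\subseteq f_+M$ lies in $\bar P_j$ for some $V$ and $j$. Then $F_iW\subseteq\bar P_{j+di+r}$ for $0\le r<d$. Therefore
$$z^j\,\frac{1-z^d}{1-z}\,H_W(z^d)\le\sum_i\dim(\bar P_i)z^i\le\frac{(1-z^{2d-1})^nH_V(z)}{(1-z^d)^m}.$$
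That is, $(1-z^d)^{m+1}H_W(z^d)\le z^{-j}(1-z)(1-z^{2d-1})^nH_V(z)$. Let $z\to1^-$. ∎

## 4. The structure of an arbitrary endomorphism

We return to characteristic $p$. Fix an endomorphism $\Phi$ of $D$ and put
$$y_j=\Phi(x_j),\qquad\delta_\alpha=\Phi(\partial^{[\alpha]}),\qquad A=\Phi(R)=k[y_1,\dots,y_n],\qquad K=\operatorname{Frac}A.$$
Identify $\Phi(D)$ with $D(A)$. Write $E$ for the space $R$ with the tautological action of $D$ and its subrings. As a $D(A)$-module, $E$ is ${}^\Phi R$.

Let $Z$ be the centralizer of $A$ in $D$, and let $C$ be the centre of $Z$. Both depend only on $\Phi|_R$.

**Theorem 4.1.**

1. *$C$ is étale over $A$. It contains $T=R^{(q)}$ for some $q$, and it is finite and flat over $T$.*
2. *$E$ is a faithful finitely generated projective $C$-module, and $Z=\operatorname{End}_C(E)$.*
3. *The $\delta_\alpha$ form a stratification on the $C$-module $E$. This gives a bijection between the endomorphisms agreeing with $\Phi$ on $R$ and the stratifications on $E$.*
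4. *For every $D$-module $M$, with $M'$ as in (2.1), there is an isomorphism of $D(A)$-modules*
$${}^\Phi M\cong E\otimes_C(C\otimes_TM').$$

*Proof.* **Step 1: a finite $K$-algebra.** Choose $q_0$ with all $y_j\in D_{q_0}$. For $q\ge q_0$, the ring $S_q=A\cdot R^{(q)}\subseteq D_q$ is commutative and finite over $R^{(q)}$. The module $E$ is finitely generated over it.

The $A$-torsion submodule of $E$ is an $S_q$-submodule. It is therefore finitely generated over $S_q$, and is killed by a single nonzero element of $A$. It is also a $D(A)$-submodule, because $\delta_\alpha$ commutes with $a^{q'}$ for $a\in A$ and $\alpha<q'$. Its annihilator in the simple ring $D(A)$ is a nonzero two-sided ideal, so the submodule is zero.

Thus $E$ is torsion-free over $A$ and embeds in $E_K=K\otimes_AE$. Put
$$L_q=K\otimes_AS_q=K[x_1^q,\dots,x_n^q]\subseteq\operatorname{End}_K(E_K).$$
Every quotient domain of $L_q$ has transcendence degree at most $n$ over $k$, because $S_q$ is finite over $R^{(q)}$. Such a domain is therefore algebraic over $K$. So the finitely generated $K$-algebra $L_q$ is finite-dimensional.

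The $L_q$ decrease as $q$ grows. Hence they all equal one algebra $L$ for $q\ge q_1$, say. The equality $L=L_{pq_1}$ shows that $L$ is generated over $K$ by $p$-th powers of its own elements. So $\Omega_{L/K}=0$, and $L$ is a finite product of finite separable field extensions of $K$. In particular the Taylor map $\tau$ is defined on $L$.

**Step 2: the Leibniz rule.** The $D(A)$-action extends to $E_K$ by $\delta_\alpha(m/a^{q'})=\delta_\alpha(m)/a^{q'}$ for $\alpha<q'$. Put $\tau_E=\sum\delta_\alpha\xi^\alpha$. This is a unit of $\operatorname{End}_k(E_K)[[\xi]]$, and both it and its inverse preserve $E[[\xi]]$. We claim that
$$\tau_E\,c\,\tau_E^{-1}=\tau(c)\qquad(c\in L).\tag{4.1}$$

Both sides are ring homomorphisms in $c$, and they agree on $K$. Fix $b\ge1$. Choose $q\ge bq_1$ such that $\delta_\alpha\in D_q$ for all $|\alpha|<b$. Modulo $(\xi)^b$, the left side sends $x_j^q$ to itself, by the choice of $q$. So does the right side, because $\tau(x_j^q)=\tau(x_j^{q_1})^{q/q_1}$. Since $L=L_q$, the two sides agree modulo $(\xi)^b$. As $b$ is arbitrary, (4.1) follows.

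**Step 3: an étale $A$-algebra.** Put $T=R^{(q_1)}$ and
$$\tilde C=\{c\in L:cE\subseteq E\}.$$
Then $S_{q_1}\subseteq\tilde C\subseteq\operatorname{End}_T(E)\subseteq D$. So $\tilde C$ is finite over $T$, and $K\otimes_A\tilde C=L$. By (4.1), $\tau(\tilde C)\subseteq\tilde C[[\xi]]$.

The module $\Omega=\Omega_{\tilde C/A}$ is finitely generated over $\tilde C$, and $K\otimes_A\Omega=0$. So some nonzero $a\in A$ kills $\Omega$.

Regard $\Omega[[\xi]]$ as a $\tilde C$-module through $\tau$. The map $c\mapsto\sum_\alpha d(\partial_y^{[\alpha]}c)\xi^\alpha$ is a derivation $\tilde C\to\Omega[[\xi]]$ that kills $A$. It induces a map $\rho:\Omega\to\Omega[[\xi]]$ with
$$\rho(c\omega)=\tau(c)\rho(\omega),\qquad\rho(\omega)\equiv\omega\pmod\xi.$$
In particular $\tau(a)\rho(\omega)=0$ for all $\omega$. Comparing coefficients and inducting on $|\alpha|$, we see that every $\partial_y^{[\alpha]}(a)$ kills $\Omega$. One of these is a nonzero constant, so $\Omega=0$.

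Thus $\tilde C$ is unramified and torsion-free over the normal domain $A$. Such an algebra is étale [SGA1, Exposé I, Théorème 9.5(ii)].

By (4.1), $E$ is a stratified $\tilde C$-module. It is faithful and finitely generated, and so it is projective by (S3). Hence $\tilde C$ is a direct summand of a finite direct sum of copies of $E$. Since $E$ is free over $T$, the ring $\tilde C$ is flat over $T$.

**Step 4: $\tilde C=C$.** An element $\theta\in Z$ lies in $D_q$ for some $q\ge q_1$, so it is $S_q$-linear. Its extension to $E_K$ is then $L$-linear, so $\theta$ is $\tilde C$-linear. Conversely, a $\tilde C$-linear endomorphism of $E$ is $T$-linear and $A$-linear, so it lies in $Z$. Thus $Z=\operatorname{End}_{\tilde C}(E)$. Its centre is $\tilde C$, because $E$ is faithful, finitely generated and projective. This proves (1), (2) and the first sentence of (3).

**Step 5: the bijection.** Every endomorphism agreeing with $\Phi$ on $R$ has the same ring $C$. So it gives a stratification on $E$, and this stratification determines it.

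Conversely, take any stratification on $E$. For $\alpha<q'$, the operator $\partial_y^{[\alpha]}$ is linear over $C^{(q')}\supseteq R^{(q_1q')}$, so it lies in $D$. We obtain a homomorphism $D\cong D(A)\to D$ that agrees with $\Phi$ on $R$.

**Step 6: the formula for ${}^\Phi M$.** By (2.1), there are isomorphisms of vector spaces, natural in $M$,
$$M\cong E\otimes_TM'\cong E\otimes_C(C\otimes_TM').$$
By (S1) and (S2), the right side is a $D(A)$-module, naturally in $M$. So each $\theta\in D(A)$ defines a natural endomorphism of the forgetful functor from $D$-modules to vector spaces. By Yoneda's lemma, it is the action of an element $\tilde\theta\in D$.

For $M=R$ we have $M'=T$, and the right side is $E$ with its given stratification. Since $D$ acts faithfully on $R$, the element $\tilde\theta$ is $\theta$ itself, viewed in $\Phi(D)\subseteq D$. This proves (4). ∎

**Example 4.2.** Let $n=1$, $C=k[y,y^{-1}]$ and $t=y+y^{1-p}$. Then $C=k[t][y]/(y^p-ty^{p-1}+1)$. Identify $C$ with $R$ as a vector space by $t^ay^b\mapsto x^{pa+b}$ for $0\le b<p$, so that $t$ acts as $x^p$.

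As in Step 5, the action of $D(k[y])$ on $C$ defines an endomorphism $\Phi$ of $D$. Its centralizer $Z=C$ is commutative. The element $\Phi(x)$ is a nonscalar unit, so $\Phi(R)\not\subseteq R$. The module ${}^\Phi R\cong k[y,y^{-1}]$ is not simple, so $\Phi$ is not an automorphism.

## 5. Proof of Theorem A(1) and A(2)

We keep the notation of §4. Fix $q$ with $T=R^{(q)}=k[t_1,\dots,t_n]\subseteq C$. Let $T_i$ be the space of polynomials of degree at most $i$ in $t$.

### Degree estimates

The map $\tau$ fixes idempotents, so it acts on each field factor of $L$.

**Lemma 5.1.** *Let $L'$ be a field factor of $L$. Let $O$ be a discrete valuation ring with fraction field $L'$ that is a localization of a finitely generated $k$-algebra. Then there is an integer $\kappa\geq 1$ such that*
$$\operatorname{ord}(\partial_y^{[\alpha]}s)\ge\operatorname{ord}(s)-\kappa|\alpha|\qquad\text{for all }s\in L'\text{ and all }\alpha.$$

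*Proof.* Let $\pi$ be a uniformizer, and put $O_\kappa=O[[\xi/\pi^\kappa]]\subseteq L'[[\xi]]$. These rings increase with $\kappa$.

First fix $s$ and put $h=\tau(s)-s$. By separability, there is $G\in k[y,X]$ with $G(y,s)=0$ and $(\partial G/\partial X)(y,s)\ne0$. Expanding $G(y+\xi,s+h)=0$ gives a finite expression
$$h=\sum_{2|\mu|+l\ge2}g_{\mu l}\,\xi^\mu h^l,\qquad g_{\mu l}\in L'.$$
Choose $b\ge1$ with all $\operatorname{ord}(g_{\mu l})\ge-b$. Substituting $h=\pi^bh'$ and $\xi=\pi^{2b}\xi'$ gives
$$h'=\sum g_{\mu l}\,\pi^{b(2|\mu|+l-1)}\,\xi'^\mu h'^l,$$
an equation with coefficients in $O$. As $h'$ has no constant term, this expresses each homogeneous part of $h'$ through lower ones. So $h'\in O[[\xi']]$, and $\tau(s)-s\in\pi O_\kappa$ for all $\kappa\ge2b$.

Now choose one $\kappa$ that works for $\pi$ and for the generators of a finitely generated subalgebra of which $O$ is a localization. An element of $O_\kappa$ whose constant term is a unit of $O$ is a unit. Hence $\tau(O)\subseteq O_\kappa$ and $\tau(\pi)/\pi\in O_\kappa^\times$. For $s=\pi^ju$ with $j\in\mathbb Z$ and $u\in O^\times$, we get $\tau(s)\in\pi^jO_\kappa$. This is the assertion. ∎

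The ring $L$ is the total ring of fractions of $C$, so $L=\operatorname{Frac}(T)\otimes_TC$. Let $g:X\to\mathbb P^n$ be the normalization of $\mathbb P^n\supset\operatorname{Spec}T$ in $L$. It is a finite morphism. Since $C$ is normal and finite over $T$, we have $g^{-1}(\operatorname{Spec}T)=\operatorname{Spec}C$.

Write the pullback of the hyperplane at infinity as $\sum m_YY$, with prime divisors $Y$ and $m_Y\ge1$. For $i\ge0$ put
$$C_i=\{c\in C:\operatorname{ord}_Y(c)\ge-i\,m_Y\text{ for all }Y\}=H^0\bigl(\mathbb P^n,(g_*\mathcal O_X)(i)\bigr).$$
These spaces exhaust $C$, and they satisfy $C_aC_b\subseteq C_{a+b}$ and $T_i\subseteq C_i$.

By Serre's finiteness theorem, $\bigoplus_{i\ge0}C_i$ is finitely generated over the homogeneous coordinate ring $\bigoplus_{i\ge0}T_i$. So there is a finite-dimensional $W\subseteq C$ with
$$C_i\subseteq T_iW\qquad(i\ge0).\tag{5.1}$$
Fix $\kappa$ such that Lemma 5.1 holds for each of the finitely many valuations $\operatorname{ord}_Y$. Then
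$$\partial_y^{[\alpha]}C_i\subseteq C_{i+\kappa|\alpha|}.\tag{5.2}$$

**Proposition 5.2.** *If $M$ is a holonomic $D$-module, then $N=C\otimes_TM'$ is a holonomic $D(A)$-module. In particular, taking $M=R$, the $D(A)$-module $C$ is holonomic.*

*Proof.* Take a filtration of $M$ with $\dim M_i=O(i^n)$, and put $M'_i=M'\cap M_{qi}$. This is a filtration of the $D(T)$-module $M'$.

Let $N_i$ be the image of $\sum_{a+b=i}C_a\otimes M'_b$ in $N$. By (5.1), $N_i$ lies in the image of $W\otimes M'_i$. So $\dim N_i=O(i^n)$.

Let $c\in C_a$. The coefficient of $\xi^\alpha$ in $\tau(c)(\tau(t)-t)^\beta$ vanishes unless $|\beta|\le|\alpha|$. By (5.2), it lies in $C_{a+|\beta|+\kappa|\alpha|}$. Hence (S2) gives
$$\partial_y^{[\alpha]}N_i\subseteq N_{i+(\kappa+2)|\alpha|}.$$
Choose an integer $\lambda\ge\kappa+2$ with all $y_j\in C_\lambda$. Then $(N_{\lambda i})_i$ is a filtration of $N$ with growth $O(i^n)$. ∎

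### Proof of Theorem A(1)

The condition is necessary because $R$ is holonomic.

Suppose that $E={}^\Phi R$ and $M$ are holonomic. By Propositions 5.2 and 3.3, the $D(A)$-module $E\otimes_A(C\otimes_TM')$ is holonomic. By Theorem 4.1(4), ${}^\Phi M$ is a quotient of it, and is therefore holonomic. ∎

### Proof of Theorem A(2)

All members of $\mathcal E$ have the same centralizer $Z$, so it suffices to treat $\Phi$.

As $Z=\operatorname{End}_C(E)$ is commutative, $E$ has rank one on every component of $\operatorname{Spec}C$. So $E_K=Lv$ is free of rank one. After rescaling $v$ we may assume $E\subseteq Cv$. Put $E_i=E\cap C_iv$.

**Step 1: $\delta_\alpha E_i\subseteq E_{i+\kappa|\alpha|}$.** The finitely many operators $\delta_\gamma$ with $0\ne\gamma\le\alpha$ commute and satisfy $\delta_\gamma^p=0$. They preserve the summand of $E_K$ belonging to each field factor of $L$. So they kill a common nonzero vector in each such summand. The sum of these vectors has the form $s_0v$ with $s_0\in L^\times$.

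By the Leibniz rule (4.1),
$$\delta_\alpha(sv)=s_0\,\partial_y^{[\alpha]}(s/s_0)\,v\qquad(s\in L).$$
By Lemma 5.1, the coefficient on the right has order at least $\operatorname{ord}_Y(s)-\kappa|\alpha|$ along each $Y$. The element $s_0$ depends on $\alpha$, but its order cancels in this estimate. Since $\delta_\alpha E\subseteq E\subseteq Cv$, the claim follows.

**Step 2: the effect on degrees.** Recall that $E=R=U\otimes_kT$ as a $T$-module. Choose $c_1$ with $U\subseteq E_{c_1}$. A polynomial of degree at most $j$ in $x$ then lies in
$$T_{\lfloor j/q\rfloor}U\subseteq E_{\lfloor j/q\rfloor+c_1}.$$

In the other direction, choose $0\ne t_0\in T$ with $t_0Wv\subseteq E$. Let $c_2\ge0$ bound the degrees in $x$ of the elements of $t_0Wv$. By (5.1), $t_0E_i\subseteq T_i\cdot t_0Wv$. So the elements of $E_i$ have degree at most $qi+c_2$ in $x$.

Combining these bounds with Step 1, for all $r\in R$ we get
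$$\deg\delta_\alpha(r)\le\deg r+q\kappa|\alpha|+qc_1+c_2.\tag{5.3}$$

**Step 3: the order.** By the Leibniz rule, every $(|\alpha|+1)$-fold commutator of $\delta_\alpha$ with elements of $C$ vanishes. We have $x_j^q\in C$ and $(\operatorname{ad}x_j)^q=\operatorname{ad}(x_j^q)$. So $(\operatorname{ad}x)^\beta\delta_\alpha=0$ whenever $\sum_j\lfloor\beta_j/q\rfloor>|\alpha|$. Hence
$$\delta_\alpha=\sum_{|\beta|\le q(|\alpha|+n)}r_\beta\,\partial^{[\beta]},\qquad r_\beta=\sum_{\gamma\le\beta}\binom\beta\gamma(-x)^{\beta-\gamma}\delta_\alpha(x^\gamma).$$
By (5.3), $\deg r_\beta\le|\beta|+q\kappa|\alpha|+qc_1+c_2$.

So there is an integer $c$ with $\delta_\alpha\in F_{c|\alpha|}$ for all $\alpha$ and $y_j\in F_c$ for all $j$. This gives $\Phi(F_i)\subseteq F_{ci}$. If $(M_i)$ is a filtration of $M$, then $(M_{ci})$ is a filtration of ${}^\Phi M$. Thus $\Phi$ preserves holonomicity. ∎

## 6. Proof of Theorem A(3)

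Assume that $Z$ is not commutative. Then $E$ has rank at least $2$ on some component of $\operatorname{Spec}C$. Fix a finite-dimensional subspace $V$ that generates $E$ over $C$.

**Lemma 6.1.** *Let $\Psi\in\mathcal E$, let $q$ be any power of $p$, and let $s\ge1$.*

1. *Some $\Psi'\in\mathcal E$ agrees with $\Psi$ on $D_q$ but not on $D_{pq}$.*
2. *Some $\Psi'\in\mathcal E$ agrees with $\Psi$ on $D_q$ and satisfies $\dim\Psi'(F_{2qs})V\ge\binom{s+n}{n}^2$.*

*Proof.* In this proof write $\delta_\alpha=\Psi(\partial^{[\alpha]})$. Choose $q'>2qs$. Apply (S4) at level $q'$ to the stratification defined by $\Psi$, to get $E=C\otimes_{C^{(q')}}E'$.

The projective module $E'$ has rank at least $2$ on some component. So it has a nonzero endomorphism of square zero: take an off-diagonal matrix unit at the generic point of that component and clear denominators. Extend it $C$-linearly to $\nu\in\operatorname{End}_C(E)\subseteq D$. Then $\nu\ne0$ and $\nu^2=0$. Also $\nu$ commutes with $\Psi(D_{q'})$, which acts on $C\otimes_{C^{(q')}} E'$ through the first factor.

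For $a\in A^{(q)}$, let $\Psi'$ be $\Psi$ followed by conjugation with the unit $1+a\nu$. For $\theta\in\Psi(D_{q'})$,
$$(1+a\nu)\,\theta\,(1-a\nu)=\theta+[a,\theta]\,\nu.\tag{6.1}$$
Since $a$ commutes with $\Psi(D_q)$, the map $\Psi'$ agrees with $\Psi$ on $D_q$. In particular $\Psi'\in\mathcal E$.

For (1), take $a=y_1^q$. Then $\Psi'(\partial_1^{[q]})=\Psi(\partial_1^{[q]})-\nu$.

For (2), choose $v\in V$ with $w=\nu v\ne0$. Let $\Theta\subseteq\Psi(F_{2qs})$ be the span of the $y^\gamma\delta_{q\alpha}$ with $|\gamma|,|\alpha|\le s$. It has dimension $\binom{s+n}{n}^2$. List the multi-indices of size at most $s$ as $\beta_1,\dots,\beta_r$. Let $G\subseteq E$ be the finite-dimensional span of the vectors
$$\theta v,\qquad[y^{q\beta_l},\theta]\,w\qquad(\theta\in\Theta,\ 1\le l\le r).$$

The $A$-module $AG$ is finitely generated and torsion-free, so it embeds in a free $A$-module. Comparing degrees in $y_1$ shows that the sum $\sum_{l\ge0}y_1^{lb}G$ is direct when $b$ is large. Fix such a $b$ divisible by $q'$, and take
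$$a=\sum_{l=1}^ry_1^{lb}\,y^{q\beta_l}.$$
The element $y_1^b$ commutes with $\Theta$. So by (6.1), $\Psi'(F_{2qs})V$ contains the image of the linear map
$$\Theta\to E,\qquad\theta\mapsto\theta v+\sum_ly_1^{lb}\,[y^{q\beta_l},\theta]\,w.$$
It remains to show that this map is injective.

Let $\theta$ lie in its kernel. By directness and torsion-freeness,
$$\theta v=0,\qquad\theta y^{q\beta}w=y^{q\beta}\theta w\quad(|\beta|\le s).\tag{6.2}$$
Suppose $\theta=\sum g_\alpha\delta_{q\alpha}\ne0$, with $g_\alpha\in A$. Choose $\alpha$ with $g_\alpha\ne0$ and $|\alpha|$ maximal. If $\alpha=0$, then $g_0v=0$, contradicting torsion-freeness.

Suppose $\alpha\ne0$. Since $[\delta_{q\gamma},y_j^q]=\delta_{q(\gamma-1_j)}$, taking iterated commutators gives
$$g_\alpha=\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom\alpha\beta\,y^{q(\alpha-\beta)}\,\theta\,y^{q\beta}.$$
Apply this to $w$. By (6.2) and the binomial theorem, $g_\alpha w=0$. This again contradicts torsion-freeness. ∎

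We now finish the proof. Suppose $\Psi_j\in\mathcal E$, and $\Psi_{j+1}$ agrees with $\Psi_j$ on $D_{q_j}$, for a strictly increasing sequence $(q_j)$ of powers of $p$. Then $(\Psi_j)$ is eventually constant on each $D_q$, and so it has a limit in $\mathcal E$.

Lemma 6.1(1) gives two choices at each level $q=p^j$. Different sequences of choices have different limits. Hence $\mathcal E$ is uncountable.

For the growth assertion, start with $\Psi_0=\Phi$ and $q_0=1$. Given $\Psi_j$ and $q_j$, choose $s_j$ so large that $i_j=2q_js_j$ satisfies
$$\binom{s_j+n}{n}^2\ge \frac{i_j^{2n}}{\log i_j}.$$
Obtain $\Psi_{j+1}$ from Lemma 6.1(2), and choose $q_{j+1}>i_j$. The limit $\Psi$ agrees with $\Psi_{j+1}$ on $F_{i_j}\subseteq D_{q_{j+1}}$. So $\dim\Psi(F_{i_j})V\ge i_j^{2n}/\log i_j$ for every $j$.

In a holonomic module, every finite-dimensional $V$ satisfies $\dim F_iV=O(i^n)$. Hence ${}^\Psi R$ is not holonomic. ∎

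## 7. Proof of Theorem B

**Necessity in (1).** Suppose $\Phi$ extends $\varphi$. Then $\varphi$ is injective. In the notation of §4, $A=\varphi(R)$, and $E_K=\operatorname{Frac}R$ is a finite extension of $K$.

The subfield $L=K[x_1^q,\dots,x_n^q]$, for $q$ large, is separable over $K$, and $\operatorname{Frac}R$ is purely inseparable over $L$. So $L$ is the separable closure of $K$ in $\operatorname{Frac}R$. Therefore
$$C=\{c\in L:cR\subseteq R\}=L\cap R=C_\varphi.$$
By Theorem 4.1, this ring is étale over $A$.

We have $C^{(q)}\subseteq T=R^{(q)}\subseteq C$. By (S4), as $C$-modules,
$$R=E=C\otimes_{C^{(q)}}E'=C\otimes_T\bigl(T\otimes_{C^{(q)}}E'\bigr).$$
The module in parentheses is finitely generated and projective over the polynomial ring $T$. It is free by the Quillen–Suslin theorem. So $R$ is free over $C$.

**The Jacobian.** The rank of $R$ over $C$ is the inseparable degree of $\operatorname{Frac}R$ over $K$. It equals $1$ exactly when the Jacobian determinant of $\varphi$ is nonzero. In that case $R=C$ is étale over $A$, so $\varphi$ is Keller. Thus a map that extends falls into one of two cases:

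* $\varphi$ is Keller, and $Z=C=R$;
* $\varphi$ has Jacobian determinant $0$, and $Z=\operatorname{End}_C(R)$ is not commutative.

**Sufficiency in (1).** Suppose the three conditions hold. Injectivity makes $\operatorname{Frac}R$ finite over $\operatorname{Frac}\varphi(R)$. So $C_\varphi\supseteq R^{(q)}$ for some $q$, and $R\cong C_\varphi^{\,r}$ with $r$ finite.

Stratify $C_\varphi^{\,r}$ coordinatewise. As in Step 5 of the proof of Theorem 4.1, the resulting operators lie in $D$ and define an extension $\Phi$ of $\varphi$. The module ${}^\Phi R\cong C_\varphi^{\,r}$ is holonomic by Proposition 5.2. By Theorem A(1), $\Phi$ preserves holonomicity.

**Proof of (2).** Suppose $\varphi$ is not Keller but extends. Then $Z$ is not commutative. By Theorem A(3), $\varphi$ has uncountably many extensions, and at least one of them does not preserve holonomicity.

For Keller maps the assertions are Zhang's theorems, which we recover as follows. The canonical extension exists, and all extensions preserve holonomicity by Theorem A(2).

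For uniqueness, take any extension and any $q$. By (S4), $E'$ is an invertible $R^{(q)}$-module, hence free. Its generator also generates $R$ as an $R$-module, so it is a nonzero constant. As $q$ is arbitrary, $\delta_\alpha(1)=0$ for all $\alpha\ne0$. The Leibniz rule now gives $\delta_\alpha=\partial_y^{[\alpha]}$ on $R$. ∎

**Corollary 7.1.** *An endomorphism $\varphi$ of $k[x]$ extends to $D$ if and only if $\varphi(x)=u(x^q)$ for some power $q\ge1$ of $p$ and some polynomial $u$ with $u'\in k^\times$.*

*Proof.* A constant $\varphi(x)$ gives a non-injective map. Write a nonconstant $\varphi(x)$ as $u(x^q)$ with $u'\ne0$. Then $C_\varphi=k[x^q]$, and $k[x]$ is free over it. This ring is étale over $k[u(x^q)]$ exactly when $u'\in k^\times$. ∎

## 8. Proof of Theorem C

Let $k$ have any characteristic. Let $\varphi$ be Keller, put $f_j=\varphi(x_j)$, and let $\Phi$ be the canonical extension, with $\delta_\beta=\Phi(\partial^{[\beta]})$. We show that ${}^\Phi M$ is a quotient of $f_+M$. The multiplicity does not increase on passing to a quotient, so the bound then follows from Proposition 3.4 and Lemma 3.1.

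**Step 1: $\delta_\beta^*=(-1)^{|\beta|}\delta_\beta$.** In characteristic $p$, the map $\theta\mapsto\Phi(\theta^*)^*$ is an extension of $\varphi$, so it equals $\Phi$ by uniqueness.

In characteristic $0$, it suffices to treat the derivations $\Phi(\partial_j)$. Their Lie derivatives kill $df_1\wedge\dots\wedge df_n$, which is a nonzero constant multiple of $dx_1\wedge\dots\wedge dx_n$. So they have divergence zero, which says that $\Phi(\partial_j)^*=-\Phi(\partial_j)$.

**Step 2: an inversion formula.** Put $\sigma=\sum_\alpha\partial^{[\alpha]}\xi^\alpha\in D[[\xi]]$. The chain rule reads
$$\sigma=\sum_\beta\bigl(f(x+\xi)-f(x)\bigr)^\beta\,\delta_\beta.$$
Indeed, both sides define $k$-algebra maps $R\to R[[\xi]]$ that are the identity modulo $\xi$ and send $f_j$ to $f_j(x+\xi)$. They coincide because $R$ is unramified over $k[f_1,\dots,f_n]$.

Apply $*$ coefficientwise, and use $\sigma^*=\sigma^{-1}$ and Step 1. This gives the following form of the Lagrange inversion formula in $D[[\xi]]$:
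$$\sum_\beta\delta_\beta\circ\bigl(f(x)-f(x+\xi)\bigr)^\beta\circ\sigma=1.\tag{8.1}$$

**Step 3: the surjection.** With $P=M\otimes_k\Delta$ as in §3, define
$$\pi:P\to{}^\Phi M,\qquad\pi(u\otimes\partial_y^{[\beta]}\epsilon)=\delta_\beta u.$$
This map is surjective, and it carries the action of $\partial_y^{[\beta]}$ to that of $\delta_\beta$. It carries the action of $y_j+f_j$ to that of $f_j$, because $\delta_\beta f_j-\delta_{\beta-1_j}=f_j\delta_\beta$. So $\pi$ is $D_y$-linear.

By (3.1) and (8.1), $\pi\nabla_\gamma(u\otimes\epsilon)=0$ for $\gamma\ne0$. As $\nabla_\gamma$ commutes with every $\partial_y^{[\beta]}$, it follows that $\pi\nabla_\gamma=0$. Hence $\pi$ factors through $f_+M$, and the bound is proved.

**Step 4: the example.** Let $k$ have characteristic $p$, let $d>1$ be a power of $p$, and put $f_j=x_j-x_j^d$. This is a Keller map. Its Taylor map is given by
$$\tau(x_j)=x_j+\xi_j+\xi_j^d+\xi_j^{d^2}+\cdots.$$
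So for $\alpha\ne0$, the polynomial $\delta_\alpha(x^\gamma)$ is a $k$-linear combination of monomials that properly divide $x^\gamma$.

The $d^n$ monomials $x^\gamma$ with $\gamma<d$ form a basis of $R$ over $A=k[f_1,\dots,f_n]$. List them in order of increasing degree. The $A$-spans of the initial segments are then $D(A)$-submodules. Each successive quotient is the simple module $A$. Hence ${}^\Phi R$ has length $d^n$. ∎
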